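\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\dms}{\delta_m^{\mu\textrm{-}s}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
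\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}

\title[Semistable sheaves on Hirzebruch surfaces]{A short proof of the existence criterion for semistable sheaves on Hirzebruch surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Coskun and Huizenga found an algorithm that decides whether a Chern character on a polarized Hirzebruch surface is the character of a semistable sheaf. It rests on an existence criterion for prioritary sheaves and on a numerical description of the generic Harder-Narasimhan filtration. We give short proofs of both. The first follows from Serre duality along a chain of line bundles. The second follows from one lemma on the subsheaves of a very general sheaf. The same lemma then yields their sharp Bogomolov inequality for every polarization. Apart from textbook material, we use only Walter's irreducibility theorem.
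\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a smooth complex projective surface $X$ with a polarization $H$. The first question about the moduli space $M_H(\bv)$ of Gieseker semistable sheaves of Chern character $\bv$ is whether it has any points. Dr\'ezet and Le Potier \cite{DLP} answered this question for $\PP^2$ by means of exceptional bundles, and Rudakov \cite{Rudakov} adapted their method to the anticanonically polarized quadric. On ruled surfaces, Walter \cite{Walter} proved that the stacks of prioritary sheaves are irreducible, and Mozgovoy \cite{Mozgovoy} computed motivic invariants of moduli stacks using Hall algebras and wall-crossing.

Coskun and Huizenga \cite{CH} gave a numerical algorithm that answers the question for every polarization on every Hirzebruch surface $\F_e$. The purpose of this paper is to give a much shorter proof of their result. Let $F$ be the fiber class of $\F_e$, let $E$ be a section with $E^2=-e$, and put $H_m=E+(e+m)F$. Up to scale, the polarizations of $\F_e$ are the classes $H_m$ with $m\in\QQ_{>0}$. We write a character of positive rank as $\bv=(r,\nu,\Delta)$, where $\nu=c_1/r$ is the total slope and $\Delta=\frac12\nu^2-\ch_2/r$ is the discriminant.

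The four theorems below contain Theorems 1.1, 1.2, 1.6 and 1.7 of \cite{CH}. We do not revisit the results of that paper on exceptional bundles and Kronecker modules.

\subsection{Prioritary sheaves}
A sheaf $\cV$ is \emph{$D$-prioritary} if it is torsion-free and $\Ext^2(\cV,\cV(-D))=0$. Let $\cP_D(\bv)$ denote the stack of such sheaves of character $\bv$. With $K$ the canonical class, put $P(\nu)=1+\frac12\nu\cdot(\nu-K)$. For $n\in\ZZ$ define
$$d_n(\nu)=\max_L\ \min\{P(\nu-L),\,P(\nu-L-H_n)\},$$
where $L$ runs over the classes in $\Pic(\F_e)$ with $L\cdot F=\lceil\nu\cdot F\rceil$. Only two values of $L$ need to be tried; see \S\ref{sec-prioritary}.

\begin{theorem}[Propositions \ref{prop-necessary} and \ref{prop-construct}]\label{thm-prioritary}
There is a sheaf of character $(r,\nu,\Delta)$ that is both $F$- and $H_n$-prioritary if and only if $\Delta\geq d_n(\nu)$.
\end{theorem}

For $n\geq1$, an $H_n$-prioritary sheaf is automatically $F$-prioritary, so this decides when $\cP_{H_n}(\bv)$ is nonempty. The version in \cite{CH} has the extra hypothesis $\Delta\geq0$, and the function called $\delta_n^p$ there is $\max\{d_n,0\}$.

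\subsection{The generic Harder-Narasimhan filtration}
Let $m\in\QQ_{>0}$. The \emph{type} of a torsion-free sheaf is the list of characters of its $H_m$-Harder-Narasimhan factors.

\begin{definition}\label{def-admissible}
A decomposition $\bv=\bv_1+\cdots+\bv_\ell$ into characters of positive rank is \emph{$H_m$-admissible} if
\begin{enumerate}
\item the reduced $H_m$-Hilbert polynomials of $\bv_1,\ldots,\bv_\ell$ strictly decrease;
\item every $M_{H_m}(\bv_i)$ is nonempty;
\item $\mu_{H_m}(\bv_1)-\mu_{H_m}(\bv_\ell)\leq1$;
\item $\chi(\bv_i,\bv_j)=0$ whenever $i<j$.
\end{enumerate}
\end{definition}

\begin{theorem}[Propositions \ref{prop-typeAdmissible} and \ref{prop-admissibleType}]\label{thm-HN}
A character $\bv$ has an $H_m$-admissible decomposition if and only if $\cP_{H_{\lceil m\rceil}}(\bv)$ is nonempty. In that case the decomposition is unique, and it is the type of the general sheaf in $\cP_{H_{\lceil m\rceil}}(\bv)$.
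\end{theorem}

Together these results solve the existence problem.

\begin{theorem}[See \S\ref{ssec-algorithm}]\label{thm-algorithm}
The space $M_{H_m}(\bv)$ is nonempty if and only if $\Delta\geq d_{\lceil m\rceil}(\nu)$ and $\bv$ has no $H_m$-admissible decomposition with $\ell\geq2$. This condition can be decided by a finite computation, recursively in the rank.
\end{theorem}

\subsection{Sharp Bogomolov inequalities}
Call $\cV$ \emph{exceptional} if it is simple and $\Ext^i(\cV,\cV)=0$ for $i>0$. Away from such sheaves, the existence of slope-stable sheaves is governed by a bound that does not involve the rank.

\begin{theorem}[See \S\ref{sec-Bogomolov}]\label{thm-Bogomolov}
For each real $m>0$ there is exactly one real-valued function $\dms(\nu)$ such that the following two statements hold for every character $\bv=(r,\nu,\Delta)$.
\begin{enumerate}
\item If $\Delta>\dms(\nu)$, then some sheaf of character $\bv$ is $\mu_{H_m}$-stable.
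\item If some non-exceptional sheaf of character $\bv$ is $\mu_{H_m}$-stable, then $\Delta\geq\dms(\nu)$.
\end{enumerate}
For $m\in\QQ_{>0}$, the number $\dms(\nu)$ can be computed to any prescribed precision.
\end{theorem}

\subsection{Comparison with earlier proofs}
We know of no proofs of these theorems other than those in \cite{CH}. We keep the overall plan of that paper and simplify each of its three steps.

The original proof of Theorem \ref{thm-prioritary} depends on two main results of \cite{CHBN}: the Gaeta-type resolution of a general sheaf, and the computation of its cohomology. Our proof applies Serre duality to an arbitrary prioritary sheaf and uses no deformation theory.

The original proof of Theorem \ref{thm-HN} restricts complete families to rational curves. It then computes the normal spaces of Shatz strata from flag schemes and the spectral sequences of filtered Ext groups. We replace all of this by Lemma \ref{lem-star} and the usual smoothness criterion for Quot schemes.

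The original proof of Theorem \ref{thm-Bogomolov} passes through generic polarizations, exceptional bundles, and two further stratification arguments adapted from \cite{DLP}. Here one more application of Lemma \ref{lem-star} takes their place.

Several ingredients are borrowed. From \cite{CH} we take the direct sums of line bundles in Proposition \ref{prop-construct}, the slope estimate in Lemma \ref{lem-bounds}, and the ideas of scaling a decomposition and of using polarizations on both sides of $H_m$ in \S\ref{sec-Bogomolov}. The inequality between two discriminants in that section goes back to \cite{DLP}. Proposition \ref{prop-necessary} adapts the argument that a prioritary sheaf on $\PP^2$ has a twist with $\chi\leq0$, due to Hirschowitz and Laszlo \cite{HirschowitzLaszlo}; see also \cite{GH} and its use in \cite{LZ}. Lemma \ref{lem-star} is modeled on Schofield's treatment of generic subrepresentations of quivers \cite{Schofield}, and the quiver counterpart of Theorem \ref{thm-algorithm} is due to Reineke \cite[Corollary 3.5]{Reineke}. Goller and Lin \cite[Lemma 2.1]{GL} use relative Quot schemes much as we do in Proposition \ref{prop-admissibleType}, in order to build complete families of extensions.

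\subsection*{Organization of the paper}
The results we quote are collected in \S\ref{sec-prelim}. We prove Theorem \ref{thm-prioritary} in \S\ref{sec-prioritary}, Theorems \ref{thm-HN} and \ref{thm-algorithm} in \S\ref{sec-HN}, and Theorem \ref{thm-Bogomolov} in \S\ref{sec-Bogomolov}.

\section{Preliminaries}\label{sec-prelim}

In this section we fix notation and state the background results. All sheaves are coherent, and a \emph{character} is an integral Chern character of positive rank.

\subsection{Hirzebruch surfaces and Riemann-Roch}
We have $\Pic(\F_e)=\ZZ E\oplus\ZZ F$ and $K=-2E-(e+2)F$. Hence
$$(aE+bF)\cdot H_m=am+b,\qquad P(aE+bF)=(a+1)\left(b+1-\tfrac12ea\right).$$
For $\bv=(r,\nu,\Delta)$ and $\bw=(r',\nu',\Delta')$, Riemann-Roch reads
$$\chi(\bv)=r(P(\nu)-\Delta),\qquad \chi(\bv,\bw)=rr'(P(\nu'-\nu)-\Delta-\Delta').$$
If $\bv$ is a sum of characters $(r_i,\nu_i,\Delta_i)$, then additivity of $\ch$ gives
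\begin{equation}\label{eq-mean}
\nu=\sum_i\frac{r_i}{r}\nu_i,\qquad
\Delta=\sum_i\frac{r_i}{r}\left(\Delta_i-\tfrac12(\nu_i-\nu)^2\right).
\end{equation}

\subsection{Stability}
Our reference is \cite{HL}. Semistability means Gieseker semistability unless slopes are mentioned. The slope of $\bv$ is $\mu_{H_m}(\bv)=\nu\cdot H_m$, and reduced Hilbert polynomials are ordered lexicographically by the pair $(\mu_{H_m},\chi/r)$. Thus, among characters of the same total slope, a smaller discriminant means a larger polynomial.

We have $\Hom(\cA,\cB)=0$ if every Harder-Narasimhan factor of $\cA$ has a larger reduced Hilbert polynomial than every factor of $\cB$. Semistability and slope semistability are open in flat families, and each implies the Bogomolov inequality $\Delta\geq0$.

For a fixed sheaf, $\mu_{H_m}$-stability is an open condition on the real number $m>0$. Indeed, the total slopes of its subsheaves lie in a lattice, and their pairings with each $H_t$, $t>0$, are bounded above. So only finitely many of them matter near a given $m$.

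\subsection{Prioritary sheaves}
By Serre duality, a torsion-free sheaf $\cV$ is $D$-prioritary exactly when $\Hom(\cV,\cV(K+D))=0$. This condition is open in flat families and invariant under twisting by line bundles. It implies that $\cV$ is $D'$-prioritary whenever $D-D'$ is effective. In particular, for $n\geq1$ an $H_n$-prioritary sheaf is both $H_{n-1}$- and $F$-prioritary.

\begin{lemma}\label{lem-narrow}
Let $m\in\QQ_{>0}$ and $n=\lceil m\rceil$. Let $\cA$ and $\cB$ be torsion-free sheaves such that the slopes of all their $H_m$-Harder-Narasimhan factors lie in one closed interval of length $1$. Then $\Ext^2(\cA,\cB)=0$, and $\cA$ is $H_n$-prioritary.
\end{lemma}

\begin{proof}
Both $K\cdot H_m=-2m-e-2$ and $(K+H_n)\cdot H_m=n-m-2$ are less than $-1$. Comparing slopes gives $\Hom(\cB,\cA(K))=\Hom(\cA,\cA(K+H_n))=0$.
\end{proof}

As in \cite{CH}, we rely on the following theorem.

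\begin{theorem}[Walter {\cite[Proposition 2]{Walter}}]\label{thm-Walter}
If the stack $\cP_F(\bv)$ is nonempty, then it is smooth and irreducible.
\end{theorem}

In rank one this is Fogarty's theorem on Hilbert schemes of points \cite{Fogarty}. A property holds for the \emph{general} sheaf in $\cP_F(\bv)$ if it holds on a nonempty, hence dense, open substack.

\subsection{Quot schemes}\label{ssec-Quot}
A \emph{chart} is a smooth morphism $S\to\cP_F(\bv)$ from a smooth irreducible variety. Charts are open maps, and their images cover the stack. A chart carries a flat family of sheaves $\cV_s$ whose Kodaira-Spencer maps $T_sS\to\Ext^1(\cV_s,\cV_s)$ are surjective.

Let $Q\to S$ be the relative Quot scheme of this family, taken over all Hilbert polynomials. It is a countable disjoint union of projective $S$-schemes, and its points are the pairs $(s,\cA)$ with $\cA\subset\cV_s$. The map $Q\to S$ is smooth at $(s,\cA)$ if $\Ext^1(\cA,\cV_s/\cA)=0$. See \cite[\S2.2]{HL} and \cite[\S4.4]{Sernesi}.

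\section{Existence of prioritary sheaves}\label{sec-prioritary}

In this section we prove Theorem \ref{thm-prioritary}. Both conditions in the theorem are invariant under twisting, so we assume $-1<\nu\cdot F\leq0$. For $k\in\ZZ$ put
$$f(k)=\chi(\bv(kF)),\qquad g(k)=\chi(\bv(kF-H_n)).$$
These are affine functions of $k$, with slopes $r(\nu\cdot F+1)>0$ and $r\,\nu\cdot F\leq0$ respectively. By Riemann-Roch,
$$r(d_n(\nu)-\Delta)=\max_{k\in\ZZ}\ \min\{f(k),g(k)\}.$$
The maximum is attained at the floor or the ceiling of the solution of $f=g$. Moreover, $\Delta\geq d_n(\nu)$ holds if and only if
\begin{equation}\label{eq-criterion}
\textrm{there is no $k\in\ZZ$ with $f(k)>0$ and $g(k)>0$.}
\end{equation}

\subsection{The inequality is necessary}

\begin{lemma}\label{lem-dichotomy}
If $\cU$ is $D$-prioritary, then $H^0(\cU)=0$ or $H^2(\cU(-D))=0$.
\end{lemma}

\begin{proof}
Otherwise Serre duality gives a nonzero map $\cU\to\OO(K+D)$, and a section of $\cU$ gives an injection $\OO(K+D)\to\cU(K+D)$. Their composite is a nonzero map $\cU\to\cU(K+D)$.
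\end{proof}

\begin{proposition}\label{prop-necessary}
If there is an $F$- and $H_n$-prioritary sheaf $\cV$ of character $\bv$, then \eqref{eq-criterion} holds.
\end{proposition}

\begin{proof}
Suppose $f(k)>0$ and $g(k)>0$. Then $f(j)>0$ for $j\geq k$, and $g(j)>0$ for $j\leq k$.

For $j\gg0$ the group $H^2(\cV(jF))=\Hom(\cV,\OO(K-jF))^*$ vanishes, by comparing $H_1$-slopes. If it vanishes for some $j\geq k$, then $H^0(\cV(jF))\neq0$ because $f(j)>0$. Lemma \ref{lem-dichotomy} with $D=F$ then shows that it vanishes for $j-1$. By descending induction, $H^0(\cV(kF))\neq0$.

Likewise $H^0(\cV(jF-H_n))$ vanishes for $j\ll0$. If it vanishes for some $j\leq k$, then $H^2(\cV(jF-H_n))\neq0$ because $g(j)>0$, and the lemma shows that it vanishes for $j+1$. By ascending induction, $H^2(\cV(kF-H_n))\neq0$.

These two conclusions contradict Lemma \ref{lem-dichotomy} for $\cU=\cV(kF)$ and $D=H_n$.
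\end{proof}

\subsection{The inequality is sufficient}

\begin{proposition}\label{prop-construct}
If \eqref{eq-criterion} holds, then there is an $F$- and $H_n$-prioritary sheaf of character $\bv$.
\end{proposition}

\begin{proof}
Put $M=K+H_n+F=-E+(n-1)F$ and write $c_1(\bv)=\alpha M+\beta F$, so that $0\leq\alpha<r$. After twisting by a multiple of $F$ we may assume $\alpha-r\leq\beta\leq\alpha$. The bundle
$$\cW=\begin{cases}
\OO^{r-\alpha+\beta}\oplus\OO(-F)^{-\beta}\oplus\OO(M)^{\alpha}&\textrm{if }\beta\leq0,\\
\OO^{r-\alpha}\oplus\OO(M)^{\alpha-\beta}\oplus\OO(M+F)^{\beta}&\textrm{if }\beta>0
\end{cases}$$
has the same rank and first Chern class as $\bv$. Its summands have degree $0$ or $-1$ on fibers, while $(K+F)\cdot F=-2$. So $\cW$ is $F$-prioritary.

Since $K+H_n=M-F$ has fiber degree $-1$, a nonzero component of a map $\cW\to\cW(K+H_n)$ would have to go from $\OO(M)$ or $\OO(M+F)$ to $\OO(M-F)$ or $\OO(M-2F)$. There are no such maps, so $\cW$ is $H_n$-prioritary.

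From the formula for $P$, the Euler characteristics of $\OO(jF)$, $\OO(M+jF)$, $\OO(jF-H_n)$ and $\OO(M+jF-H_n)$ are $j+1$, $0$, $0$ and $-j$. Take $k=0$ if $\beta\leq0$ and $k=-1$ if $\beta>0$. Then
$$\bigl(\chi(\cW(kF)),\,\chi(\cW(kF-H_n))\bigr)=\begin{cases}
(r-\alpha+\beta,\,0)&\textrm{if }\beta\leq0,\\
(0,\,\alpha-\beta)&\textrm{if }\beta>0.
\end{cases}$$
Both entries are nonnegative, and adding $\chi(\bv)-\chi(\cW)$ to them gives $f(k)$ and $g(k)$. Hence \eqref{eq-criterion} forces $\chi(\bv)\leq\chi(\cW)$.

Choose $\cV\subset\cW$ of finite colength $\chi(\cW)-\chi(\bv)$. Then $\cV$ has character $\bv$. Any map $\cV\to\cV(K+D)$ extends to a map $\cW\to\cW(K+D)$ of double duals, so $\cV$ is $F$- and $H_n$-prioritary.
\end{proof}

\begin{example}
For $e=1$ and $\nu=\frac12E+\frac13F$ we get
$$d_n(\nu)=\tfrac12\max_{k\in\ZZ}\ \min\left\{k+\tfrac{19}{12},\ n-k-\tfrac{13}{12}\right\}.$$
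Thus $d_4(\nu)=\frac{23}{24}$ and $d_5(\nu)=\frac{31}{24}$. A character with $\Delta=\frac{11}{10}$ therefore has $H_4$-prioritary sheaves but no $H_5$-prioritary sheaves, in agreement with \cite[Example 4.9]{CH}.
\end{example}

\section{The generic Harder-Narasimhan filtration}\label{sec-HN}

In this section we prove Theorems \ref{thm-HN} and \ref{thm-algorithm}. Fix $m\in\QQ_{>0}$ and put $n=\lceil m\rceil$. Slopes, semistability, types and admissibility all refer to $H_m$.

\subsection{Subsheaves of a very general sheaf}
Every subsheaf of a very general sheaf deforms with it to first order. This has the following consequence.

\begin{lemma}\label{lem-star}
Every nonempty open substack of $\cP_F(\bv)$ contains a sheaf $\cV$ with the following property.
\begin{itemize}
\item[$(\star)$] If $\cA\subset\cN\subset\cV$ are subsheaves with $\Ext^2(\cV,\cN)=0$ and $\Ext^2(\cV/\cA,\cV/\cN)=0$, then $\Ext^1(\cA,\cV/\cN)=0$. In particular, $\chi(\cA,\cV/\cN)\geq0$.
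\end{itemize}
\end{lemma}

\begin{proof}
Take a chart $S$ mapping into the given substack, and write its Quot scheme $Q$ as a countable union of smooth locally closed subvarieties $Z$. By generic smoothness \cite[III.10.7]{Hartshorne}, each map $Z\to S$ is smooth over a dense open subset of $S$, whose preimage may be empty. As $\CC$ is uncountable, some point $s$ lies in all these open sets. Put $\cV=\cV_s$. Then the tangent map of $Q\to S$ is surjective at every point over $s$.

Let $\iota:\cA\to\cV$ be the inclusion of a subsheaf, and let $\xi\in\Ext^1(\cV,\cV)$. Lift $\xi$ to a tangent vector of $S$, and then to a tangent vector of $Q$ at $(s,\cA)$. This shows that the first-order deformation $\xi$ of $\cV$ contains a first-order deformation $\eta\in\Ext^1(\cA,\cA)$ of $\cA$. Thus $\xi\circ\iota=\iota\circ\eta$ in $\Ext^1(\cA,\cV)$. Since $\cV\to\cV/\cN$ kills $\iota$, the composite
$$\Ext^1(\cV,\cV)\to\Ext^1(\cV,\cV/\cN)\to\Ext^1(\cA,\cV/\cN)$$
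is zero. The two hypotheses in $(\star)$ make the two arrows surjective, so the last group vanishes.
\end{proof}

\subsection{Admissible decompositions}

\begin{proposition}\label{prop-typeAdmissible}
If $\cP_{H_n}(\bv)$ is nonempty, then $\bv$ has an admissible decomposition.
\end{proposition}

\begin{proof}
Choose $\cV\in\cP_{H_n}(\bv)$ with property $(\star)$. Let $0=\cV_0\subset\cdots\subset\cV_\ell=\cV$ be its Harder-Narasimhan filtration, with factors of characters $\bv_i=(r_i,\nu_i,\Delta_i)$. We must check conditions (3) and (4) of Definition \ref{def-admissible}, and we may assume $\ell\geq2$.

Let $C$ be an effective divisor of class $H_{n-1}$ or $H_n$. Then $\cV$ is $C$-prioritary, and $C\cdot(C+K)=-2$. Put $\cB=\cV/\cV_{\ell-1}$ and $\cN=\cV_{\ell-1}+\cV(-C)$, so that $\cV/\cN=\cB/\cB(-C)$. There are no nonzero maps from a torsion sheaf to a torsion-free sheaf, and both $\cN/\cV(-C)$ and $\cV/\cN$ are torsion. Therefore
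\begin{align*}
\Ext^2(\cV,\cN)^*&=\Hom(\cN,\cV(K))\subset\Hom(\cV(-C),\cV(K))=0,\\
\Ext^2(\cV/\cV_1,\cV/\cN)^*&=\Hom(\cV/\cN,(\cV/\cV_1)(K))=0.
\end{align*}
Applying $(\star)$ to $\cV_1\subset\cN$ and using Riemann-Roch, we get
$$0\leq\chi(\cV_1,\cB)-\chi(\cV_1,\cB(-C))=r_1r_\ell\bigl(1-(\nu_1-\nu_\ell)\cdot C\bigr).$$
Since $H_m$ is a convex combination of $H_{n-1}$ and $H_n$, condition (3) follows.

By Lemma \ref{lem-narrow}, all groups $\Ext^2$ between the sheaves $\cV_j/\cV_i$ now vanish. For $0\leq i\leq j\leq\ell$ we may therefore apply $(\star)$ to $\cV_i\subset\cV_j$, which gives $\Ext^1(\cV_i,\cV/\cV_j)=0$. Also $\Hom(\cV_i,\cV/\cV_j)=0$, so $\chi(\cV_i,\cV/\cV_j)=0$. For $i<j$, write
$$\bv_i=\ch\cV_i-\ch\cV_{i-1},\qquad \bv_j=\ch(\cV/\cV_{j-1})-\ch(\cV/\cV_j).$$
Condition (4) follows from the bilinearity of $\chi$.
\end{proof}

\begin{proposition}\label{prop-admissibleType}
If $\bv=\bv_1+\cdots+\bv_\ell$ is admissible, then $\cP_{H_n}(\bv)$ is nonempty and the general sheaf in $\cP_F(\bv)$ has type $(\bv_1,\ldots,\bv_\ell)$.
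\end{proposition}

\begin{proof}
We use induction on $\ell$. For $\ell=1$ the claim follows from Lemma \ref{lem-narrow} and the openness of semistability.

Let $\ell\geq2$. By induction there is a nonempty open substack $U\subset\cP_F(\bv-\bv_1)$ of sheaves of type $(\bv_2,\ldots,\bv_\ell)$. Choose $\cB\in U$ and a semistable sheaf $\cA$ of character $\bv_1$. By Lemma \ref{lem-narrow}, the sheaf $\cA\oplus\cB$ is $H_n$-prioritary and $\Ext^2(\cA,\cB)=0$. Conditions (1) and (4) give $\Hom(\cA,\cB)=0$ and $\chi(\cA,\cB)=0$. Hence $\Ext^1(\cA,\cB)=0$.

Take a chart $S$ with $\cV_s\cong\cA\oplus\cB$ for some $s$. By \S\ref{ssec-Quot}, the point $(s,\cA)\in Q$ has an open neighborhood on which $Q\to S$ is smooth, the subsheaf is semistable of character $\bv_1$, and the quotient lies in $U$. The image of this neighborhood in $\cP_F(\bv)$ is open and consists of sheaves of type $(\bv_1,\ldots,\bv_\ell)$. It is dense by Theorem \ref{thm-Walter}.
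\end{proof}

Two dense open substacks meet, so an admissible decomposition is unique. This completes the proof of Theorem \ref{thm-HN}.

\subsection{The algorithm}\label{ssec-algorithm}
It remains to see that there are only finitely many decompositions to test.

\begin{lemma}\label{lem-bounds}
Put $c=m+\frac e2$. Every term $(r_i,\nu_i,\Delta_i)$ of an admissible decomposition of $\bv$ with $\ell\geq2$ satisfies $r_i<r$ and
$$|(\nu_i-\nu)\cdot H_m|\leq1,\qquad |(\nu_i-\nu)\cdot F|\leq\max\{1,\tfrac1c\},\qquad 0\leq\Delta_i\leq\frac{(1+c)^2}{4c}.$$
\end{lemma}

\begin{proof}
For $i<j$ write $\nu_j-\nu_i=aE+bF$. By conditions (1) and (3), the number $u=1+am+b$ lies in $[0,1]$. Condition (4) and the Bogomolov inequality give
$$0\leq\Delta_i+\Delta_j=P(aE+bF)=(a+1)(u-ca).$$
Hence $-1\leq a\leq1/c$, and $\Delta_i+\Delta_j\leq(a+1)(1-ca)\leq(1+c)^2/(4c)$. The bounds on $\nu_i-\nu$ follow because $\nu$ is a weighted mean of the $\nu_j$.
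\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-algorithm}]
By Theorems \ref{thm-prioritary} and \ref{thm-HN}, the character $\bv$ has exactly one admissible decomposition if $\Delta\geq d_n(\nu)$, and none otherwise. The decomposition with $\ell=1$ is admissible exactly when $M_{H_m}(\bv)$ is nonempty. This proves the criterion.

Only finitely many characters satisfy the bounds of Lemma \ref{lem-bounds}, and a decomposition has at most $r$ terms. So we can list all candidates with $\ell\geq2$. For each of them, conditions (1), (3) and (4) are numerical, and condition (2) is an instance of the same problem in smaller rank.
\end{proof}

\section{Sharp Bogomolov inequalities}\label{sec-Bogomolov}

In this section we prove Theorem \ref{thm-Bogomolov}. The main step passes from semistable sheaves of one rank to slope-stable sheaves of any rank.

\begin{proposition}\label{prop-stable}
Let $0<t_-<t_0<t_+$ be rational. Let $\bw=(r',\nu,\Delta')$ be a character with $\Delta'\geq\frac12$ such that $M_{H_t}(\bw)$ is nonempty for $t=t_-,t_0,t_+$. Let $\bv=(r,\nu,\Delta)$ be a character with $\Delta\geq\Delta'$ and $\Delta>\frac12$. Then some sheaf of character $\bv$ is $\mu_{H_t}$-stable for all real $t\in(t_-,t_+)$.
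\end{proposition}

\begin{proof}
\emph{Step 1: slope semistability.} Let $t=t_\pm$ and let $\cW$ be $H_t$-semistable of character $\bw$. A subsheaf of $\cW^{\oplus r}$ of colength $\chi(r\bw)-\chi(r'\bv)=rr'(\Delta-\Delta')$ is $\mu_{H_t}$-semistable of character $r'\bv$. It is $H_{\lceil t\rceil}$-prioritary by Lemma \ref{lem-narrow}, so $\Delta\geq d_{\lceil t\rceil}(\nu)$. By Theorems \ref{thm-prioritary} and \ref{thm-HN}, the character $\bv$ has an $H_t$-admissible decomposition $\sum\bv_i$.

The decomposition $\sum r'\bv_i$ is also admissible, so it is the type of the general sheaf in $\cP_F(r'\bv)$. That sheaf is $\mu_{H_t}$-semistable by openness. Hence all the $\bv_i$ have the same $H_t$-slope, and the general sheaf in $\cP_F(\bv)$ is $\mu_{H_t}$-semistable.

\emph{Step 2: slope stability.} Let $\mathcal C$ be the class of sheaves of total slope $\nu$ that are slope semistable for both $H_{t_-}$ and $H_{t_+}$. These two divisors form a basis of $\Pic(\F_e)\otimes\QQ$, and for $t\in(t_-,t_+)$ the class $H_t$ is a combination of them with positive coefficients. So a member of $\mathcal C$ is $\mu_{H_t}$-semistable, and each of its subsheaves of $H_t$-slope $\nu\cdot H_t$ has total slope $\nu$.

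By Step 1 and Lemma \ref{lem-star}, there is a sheaf $\cV\in\mathcal C$ of character $\bv$ with property $(\star)$. Suppose it is not $\mu_{H_t}$-stable for some $t\in(t_-,t_+)$. A saturated subsheaf of smaller rank and the same $H_t$-slope gives an exact sequence
$$0\to\cA\to\cV\to\cB\to0$$
with $\cA,\cB\in\mathcal C$. By Lemma \ref{lem-narrow} for $H_{t_0}$, we can apply $(\star)$ with $\cN=\cA$. We obtain $\chi(\cA,\cB)\geq0$, that is,
$$\Delta(\cA)+\Delta(\cB)\leq1.$$
By \eqref{eq-mean}, the number $\Delta>\frac12$ is a weighted mean of these two discriminants. They are therefore distinct, the larger exceeds $\Delta$, and the smaller is less than $1-\Delta$.

Take whichever of $\cA$ and $\cB$ has the smaller discriminant, and let $\cG$ be its first $H_{t_0}$-Harder-Narasimhan factor. Then $\cG$ has total slope $\nu$. Passing to the first factor does not decrease the reduced Hilbert polynomial, so
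$$\Delta(\cG)<1-\Delta\leq1-\Delta'\leq\Delta'.$$
Now let $\cW$ be $H_{t_0}$-semistable of character $\bw$. Since $\Delta(\cG)<\Delta'$, we have $\Hom(\cG,\cW)=0$. By Lemma \ref{lem-narrow}, also $\Ext^2(\cG,\cW)=0$. This contradicts
\[\chi(\cG,\cW)=r(\cG)\,r'\,(1-\Delta(\cG)-\Delta')>0.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-Bogomolov}]
Let $\delta=\dms(\nu)$ be the infimum of those discriminants of $\mu_{H_m}$-stable sheaves of total slope $\nu$ that are at least $\frac12$.

\emph{Finiteness.} Fix rational numbers $0<t_-<t_0<t_+$ with $t_-<m<t_+$. If $(r,\nu,\Delta)$ has an $H_t$-admissible decomposition with $\ell\geq2$, then Lemma \ref{lem-bounds} and \eqref{eq-mean} bound $\Delta$ in terms of $e$ and $t$ alone. By Theorem \ref{thm-algorithm}, any character $\bv=(r,\nu,\Delta)$ with $\Delta\gg0$ therefore has $H_t$-semistable sheaves for $t=t_-,t_0,t_+$. Proposition \ref{prop-stable} with $\bw=\bv$ shows that $\delta<\infty$.

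\emph{Statement (1).} If $\Delta>\delta$, there is a $\mu_{H_m}$-stable sheaf of some character $\bw=(r',\nu,\Delta')$ with $\frac12\leq\Delta'<\Delta$. It stays slope stable for all $t$ near $m$, so Proposition \ref{prop-stable} applies.

\emph{Statement (2).} A $\mu_{H_m}$-stable sheaf $\cV$ is simple and has $\Ext^2(\cV,\cV)=0$. Thus $r^2(1-2\Delta)=1-\dim\Ext^1(\cV,\cV)$. If $\cV$ is not exceptional, then $\Delta\geq\frac12$, and so $\Delta\geq\delta$.

\emph{Uniqueness.} Suppose two different numbers satisfy (1) and (2) for the slope $\nu$, and choose a rational $\Delta$ strictly between them. For every sufficiently divisible $r$ there is then an exceptional sheaf of character $(r,\nu,\Delta)$. This is impossible, since $r^2(1-2\Delta)=1$ for at most one $r>0$.

\emph{Computation.} Let $m$ be rational. Given a rational $\Delta>\frac12$, choose $r$ so that $\bv=(r,\nu,\Delta)$ is integral. For $t\in[m/2,2m]$, the bounds in Lemma \ref{lem-bounds} are uniform, so the recursion for $M_{H_t}(\bv)$ can be run on one finite list of characters. The parameter $t$ then enters only through $\lceil t\rceil$ and the signs of finitely many affine functions with rational coefficients. We can thus compute a rational $\epsilon>0$ such that the outcome is constant on $[m-\epsilon,m)$ and on $(m,m+\epsilon]$.

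Run the algorithm at $t=m-\epsilon$, $m$ and $m+\epsilon$. If all three moduli spaces are nonempty, then Proposition \ref{prop-stable} with $\bw=\bv$ gives $\delta\leq\Delta$. Otherwise no sheaf of character $\bv$ is $\mu_{H_m}$-stable, by openness in the polarization, and (1) gives $\delta\geq\Delta$. Since $\frac12\leq\delta<\infty$, testing $\Delta=1,2,\ldots$ and then bisecting locates $\delta$ to any prescribed precision.
\end{proof}

\end{document}
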